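\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The speed of a random front with strong noise:\\ bounded nonlinearities and the second order term}
\author{Claude}
\date{Autonomous unpublished manuscript}
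\maketitle

\begin{abstract}
We consider front-like solutions of
\[
\partial_tu=\frac12\partial_x^2u+f(u)+\sigma\sqrt{u(1-u)}\,\dot W(t,x),\qquad t\ge0,\ x\in\R,
\]
assuming only that $f$ is bounded and measurable, with $f(0)=f(1)=0$. We prove that the equation is well posed in law, that the interface stays compact, and that its right edge has a deterministic speed $V(\sigma)$. We then show that $|V(\sigma)-c_f\sigma^{-2}|\le C\|f\|_\infty^2\sigma^{-6}$ for all $\sigma>0$, and we identify the coefficient of $\sigma^{-6}$ as $\sigma\to\infty$. For $f(u)=u(1-u)$ this gives $V(\sigma)=\sigma^{-2}-2\sigma^{-6}+o(\sigma^{-6})$, so the order of the error bound is optimal. Mueller, Mytnik and Ryzhik found the leading term, without a rate, for continuous $f$ such that $|f(u)|\le K|u(1-u)|^\gamma$ with $\gamma>1/2$.
\end{abstract}

\section{Introduction}

The fronts of a reaction-diffusion equation
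\[
\partial_tu=\frac12\partial_x^2u+f(u),\qquad f(0)=f(1)=0,
\]
describe how one of the steady states $0$ and $1$ replaces the other. Their speed is sensitive to the behavior of $f$ near these states. It equals $\sqrt{2f'(0)}$ for a Fisher-KPP nonlinearity, while for $f(u)=u^m(1-u)$ with $m<1$ there is no front of finite speed. We will see that genetic noise removes this sensitivity completely.

\subsubsection*{Reaction-diffusion equations with noise}

Let $\dot W$ be a space-time white noise, let $\sigma>0$, and consider
\begin{equation}\label{eq:u}
\partial_tu=\frac12\partial_x^2u+f(u)+\sigma\sqrt{u(1-u)}\,\dot W(t,x).
\end{equation}
A solution $u_t(x)$ is always a probabilistically weak, mild solution, with values in $[0,1]$ and continuous on $(0,\infty)\times\R$. The edges of a profile $v:\R\to[0,1]$ are
\[
L(v)=\inf\{x:v(x)<1\},\qquad R(v)=\sup\{x:v(x)>0\},
\]
so that $L(v)\le R(v)$. Our assumptions are
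\begin{gather}
f\text{ is a bounded Borel function on $[0,1]$, and }f(0)=f(1)=0,\label{hyp:f}\\
u_0:\R\to[0,1]\text{ is Borel, and $L(u_0)$ and $R(u_0)$ are finite.}\label{hyp:u}
\end{gather}

\begin{theorem}\label{thm:1}
Assume \eqref{hyp:f} and \eqref{hyp:u}. Then \eqref{eq:u} has a solution, which is unique in law. Almost surely, $L(u_t)$ and $R(u_t)$ are bounded on bounded time intervals, and
\[
\lim_{t\to\infty}\frac{L(u_t)}t=V_-(\sigma),\qquad \lim_{t\to\infty}\frac{R(u_t)}t=V(\sigma),
\]
where $V_-(\sigma)\le V(\sigma)$ are finite constants that do not depend on $u_0$.
\end{theorem}

Mueller, Mytnik and Ryzhik \cite{MMR} proved this for continuous $f$ with $|f(u)|\le K\sqrt{u(1-u)}$, a condition dictated by the Girsanov theorem. Barnes, Mytnik and Sun \cite{BMS-irr} obtained well-posedness for certain power series outside this class, such as $u^m(1-u)$ with $0<m<1/2$. Recently, Koskela and Tough \cite{KT} obtained it for all Borel $f$ with $-Cu\le f(u)\le C(1-u)$. These two papers concern well-posedness rather than fronts, and none of the three covers $f(u)=(u(1-u))^\gamma$ with $\gamma<1/2$. Proposition~\ref{prop:wp} below gives well-posedness for every bounded Borel $f$ with $f(1)\le0\le f(0)$. Closest to the compactness of the interface is a theorem of Mytnik and Weinberger \cite{MW}, who proved by a different method that super-Brownian motion with the drift $\1_{\{u>0\}}$ has compact support.

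The behavior of $V(\sigma)$ for weak noise is studied in \cite{MMQ,BMS-small}. For strong noise and $f(u)=u(1-u)$, the asymptotics $V(\sigma)\sim\sigma^{-2}$ appears in the physics literature \cite{DMS,HK}, and Conlon and Doering \cite{CD} proved the lower bound. The general answer involves the continuous voter model
\begin{equation}\label{eq:w}
\partial_tw=\frac12\partial_x^2w+\sqrt{w(1-w)}\,\dot W(t,x).
\end{equation}
By \cite[Theorem 1]{MT}, the process $w_t(L(w_t)+\cdot)$ has a unique stationary law on continuous profiles with finite edges, and converges to it in total variation from every such profile. We write $\E_{w,st}$ for the stationary expectation and set
\[
c_f=\E_{w,st}\int_\R f(w(x))\,dx .
\]
The main theorem of \cite{MMR} states that $\sigma^2V(\sigma)\to c_f$ if $f$ is continuous and $|f(u)|\le K|u(1-u)|^\gamma$ for some $\gamma>1/2$.

To describe the next term, put $h(u)=u(1-u)$, let $\E_v$ refer to \eqref{eq:w} with $w_0=v$, and define
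\begin{align}
a_f&=\lim_{t\to\infty}\E_{\1_{(-\infty,0]}}\int_\R x\,f(w_t(x))\,dx,\label{def:a}\\
\Theta_f(v)&=\int_0^\infty\frac{\delta}{\delta v(0)}\,\E_v\Big[\int_\R(f-c_fh)(w_t(x))\,dx\Big]dt,\label{def:Theta}\\
b_f&=2a_fc_f+\E_{w,st}\int_\R(f-2c_fh)(w(x))\,\Theta_f(w(x+\cdot))\,dx.\label{def:b}
\end{align}
Lemma~\ref{lem:const} shows that these quantities, and $c_f$, are well defined and finite.

\begin{theorem}\label{thm:2}
There is a universal constant $C$ such that, for all $f$ satisfying \eqref{hyp:f} and all $\sigma>0$,
\begin{equation}\label{main1}
\big|V(\sigma)-c_f\sigma^{-2}\big|\le C\|f\|_\infty^2\,\sigma^{-6}.
\end{equation}
Moreover, as $\sigma\to\infty$,
\begin{equation}\label{main2}
V(\sigma)=\frac{c_f}{\sigma^2}+\frac{b_f-2c_f|c_f|}{\sigma^6}+o(\sigma^{-6}).
\end{equation}
Both statements also hold for $V_-(\sigma)$. If $f(1-u)\equiv f(u)$ or $f(1-u)\equiv-f(u)$, then $b_f=0$.
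\end{theorem}

For the Fisher-KPP nonlinearity we have $c_h=1$ and $b_h=0$, hence
\[
V(\sigma)=\sigma^{-2}-2\sigma^{-6}+o(\sigma^{-6}).
\]
Thus the power of $\sigma$ in \eqref{main1} cannot be improved. While $b_f$ is a quadratic form in $f$, the term $c_f|c_f|$ is not, so in general the speed has no second order Taylor expansion at $f=0$. We do not claim that $V_-=V$, only that they agree to the order given in \eqref{main2}.

The proofs do not use the Girsanov theorem. We represent the semigroup of \eqref{eq:w}, acting on measurable functions, through Shiga's coalescing Brownian motions \cite{Sh88} with infinitely many particles. This is a version of the Bernstein duality used for \eqref{eq:u} in \cite{KT}. As in \cite{BMS-irr,KT}, it is essential that infinitely many particles started at one point come down to about $t^{-1/2}$ particles by time $t$ \cite{BMS-cdi}. The speed is then estimated with an exponential Lyapunov function, to which we add a corrector as in the perturbed test function method. Exponential functionals of this kind underlie the empty interval calculations for the Fisher-KPP case (see \cite{DMS}) and the weighted inversion count of Sun, Swart and Yu \cite{SSY} for the biased voter model.

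Section~\ref{sec:thm1} contains the proof of Theorem~\ref{thm:1}. In Section~\ref{sec:voter} we obtain a long time expansion for local observables of \eqref{eq:w}. We use it in Section~\ref{sec:upper} for the upper bound in Theorem~\ref{thm:2}. The lower bound follows by symmetry in Section~\ref{sec:lower}.

\section{The proof of Theorem~\ref{thm:1}}\label{sec:thm1}

\subsection{Rescaling}

As in \cite[Section 4.1]{MMR}, we pass to $v_t(x)=u_{\sigma^{-4}t}(\sigma^{-2}x)$. We also put $\eps=\|f\|_\infty\sigma^{-4}$ and divide $f$ by its norm. The equation becomes
\begin{equation}\label{eq:v}
\partial_tv=\frac12\partial_x^2v+\eps f(v)+\sqrt{h(v)}\,\dot W,\qquad |f|\le1,
\end{equation}
and the speeds become $\sV=\sigma^{-2}V(\sigma)$ and $\sV_-=\sigma^{-2}V_-(\sigma)$. With $G_t$ denoting the heat kernel and its semigroup, the mild form is
\[
v_t(x)=G_tv_0(x)+\int_0^t\!\!\int G_{t-s}(x-z)\,Y(ds,dz),\quad
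Y(ds,dz)=\eps f(v_s(z))\,ds\,dz+\sqrt{h(v_s(z))}\,W(ds,dz).
\]
We write $\la\phi,g\ra=\int\phi g\,dx$ and $R_t=R(v_t)$.

If $S$ is a finite stopping time, then $v_{S+\cdot}$ is again a solution. So an estimate that holds for all solutions also holds conditionally on $\cF_S$. The map
\[
\iota v(x)=1-v(-x)
\]
exchanges $R$ and $-L$. It takes a solution of \eqref{eq:v} to a solution with $f$ replaced by $-f^*$, where $f^*(u)=f(1-u)$.

\subsection{The dual particle system}

Let $B^1,B^2,\dots$ be finitely or infinitely many independent Brownian motions. Each pair $i<j$ has a rate one Poisson clock, run by the local time $\int_0^t\delta(B^i_s-B^j_s)\,ds$. If the clock rings while both particles are alive, then $j$ dies and passes its label, and all labels it has received, to $i$. The living particles therefore carry the blocks of a partition of the labels. We denote their number by $N_t$, their positions by $X_t=(X^1_t,\dots,X^{N_t}_t)$, and the law of the system by $\bP$.

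The first $n$ particles are not affected by the others. The law of the blocks and their positions does not depend on the order of the labels. In particular, adding particles makes the system stochastically larger. A \emph{pile} is an infinite family of particles started at one point.

We use the following result from \cite[Theorems 1.2 and 1.4]{BMS-cdi}. If the initial points are dense in $\R$, then the law of the configuration at time $t>0$ does not depend on their choice, and $t/2$ times the number of particles in $(0,1)$ tends to $1$ in $L^1$ as $t\downarrow0$. The intensity of this system is thus constant in space, and it is nonincreasing in time. Every finite system can be completed to a dense one, and an infinite system is an increasing limit of finite ones. Hence, for every system and every Borel set $A$,
\begin{equation}\label{density}
\bE\,\#\{j:X^j_t\in A\}\le C|A|/t,\qquad0<t\le1 .
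\end{equation}

\begin{lemma}\label{lem:dual}
(a) In any system, and for $t\le1$ and $r\ge0$, the expected number of particles that start at $y$ and are alive at time $t$ at distance at least $r$ from $y$ is at most $Ct^{-1/2}e^{-r^2/(Ct)}$.

(b) For a system of $k$ piles, $\bE N_1^p\le C(k,p)$ for all $p\ge1$.

(c) For each $K>0$ there is $t_1>0$ such that, for $t\le t_1$, adding one pile to a finite system multiplies $\bE\exp(K\int_0^tN_s\,ds)$ by at most $2$.
\end{lemma}

\begin{proof}
(a) Take $y=0$. By \eqref{density} we may assume that $r\ge\sqrt t$. Put $s_k=2^{-k}t$ and $r_k=2^{-k/4}r$. If $|B^i_t|\ge r$, then there is $k\ge0$ with $|B^i_{s_k}|\ge r_k$ and $|B^i_{s_{k+1}}|<r_{k+1}$. Applying \eqref{density} at time $s_{k+1}$, we bound the expected number by
\[
\sum_{k\ge0}\frac{Cr_{k+1}}{s_{k+1}}\exp\Big(-\frac{(r_k-r_{k+1})^2}{2s_{k+1}}\Big)\le Ct^{-1/2}e^{-r^2/(Ct)}.
\]

(b), (c) Let $\cG_n$ be generated by the paths and mutual clocks of the first $n$ particles. Given $\cG_n$, the other particles form a coalescing system subject to additional killing by the first $n$. This killing can only reduce their expected number at a given time. Indeed, for a finite system, compare the two systems in which only the first $j$, respectively the first $j+1$, additional killings take effect. From the time of the $(j+1)$-st killing on, both are ordinary coalescing systems, and the second has one particle fewer. Induction on $j$ gives the claim, and infinite systems follow by monotone convergence.

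We now use Garsia's lemma. Let $0=A_0\le A_1\le\cdots$ be adapted to $(\cG_n)$, with $\bE[A_\infty-A_{n-1}\,|\,\cG_n]\le m$ for all $n\ge1$. Then $\bE[A_\infty^p\,|\,\cG_0]\le p!\,m^p$. This follows by induction on $p$ from
\[
(A_\infty-A_{n-1})^p\le p\sum_{i\ge n}(A_i-A_{i-1})(A_\infty-A_{i-1})^{p-1}.
\]
For (b), let $A_n$ be the number of the first $n$ particles that are alive at time $1$. By (a) we can take $m=1+Ck$.

For (c), label the finite system first and include it in $\cG_0$. Let $A_n$ be the total lifetime, up to time $t$, of the first $n$ particles of the pile. By (a) we can take $m=t+C\sqrt t$. Hence $\bE[e^{KA_\infty}|\cG_0]\le(1-Km)^{-1}\le2$ for small $t$.
\end{proof}

\subsection{A Duhamel formula}

A \emph{local function} is a functional $\Gamma(v)=\gamma(v(y_1),\dots,v(y_k))$ with $\gamma$ bounded and Borel. We identify a function $g$ on $[0,1]$ with the local function $g(v(0))$.

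Start a pile at each $y_i$. By exchangeability, the $j$-th block at time $t>0$ contains a well defined fraction of each pile. These fractions form a vector $\pi^j_t\in[0,1]^k$, and $\sum_j\pi^j_t=(1,\dots,1)$. If $\gamma$ is affine in its $i$-th variable, we may replace the $i$-th pile by a single particle. Let $p_t$ be the random function on $[0,1]^{N_t}$ that is multi-affine (affine in each variable) and satisfies
\[
p_t(\xi)=\gamma\Big(\sum_j\xi_j\pi^j_t\Big)\quad\text{for }\xi\in\{0,1\}^{N_t}.
\]
Then $|p_t|\le\sup|\gamma|$ and $|\partial_jp_t|\le\sup\gamma-\inf\gamma$. Writing $v(X_t)=(v(X^j_t))_j$, define
\[
P_t\Gamma(v)=\bE\,p_t(v(X_t)),\qquad DP_t\Gamma(v;dz)=\bE\sum_j\partial_jp_t(v(X_t))\,\delta_{X^j_t}(dz).
\]
The signed measure $DP_t\Gamma$ is the derivative of $P_t\Gamma$ in $v$.

For a functional $\Phi$, we put $\Phi_x(v)=\Phi(v(x+\cdot))$ and $\Phi^\phi=\la\phi,\Phi\ra=\int\phi(x)\Phi_x\,dx$. Suppose that
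\begin{equation}\label{mixture}
\Phi(v)=\int p(v(y_1),\dots,v(y_n))\,d\nu,
\end{equation}
where $n$, the points $y_i$ and the multi-affine function $p$ all depend on the variable of integration. Then the derivative of $\Phi^\phi$ has the density
\begin{equation}\label{Dz}
D_z\Phi^\phi(v)=\int\sum_i\phi(z-y_i)\,\partial_ip\big((v(z-y_i+y_j))_j\big)\,d\nu .
\end{equation}
In particular, for almost every $z$ this does not depend on the representation \eqref{mixture}.

\begin{lemma}\label{lem:duhamel}
Let $v$ solve \eqref{eq:v} with any Borel $f$, $|f|\le1$, and let $\Gamma$ be a local function. Then
\begin{equation}\label{duh1}
\E\,\Gamma(v_t)=\E\,P_t\Gamma(v_0)+\eps\int_0^t\E\int f(v_s(z))\,DP_{t-s}\Gamma(v_s;dz)\,ds .
\end{equation}
If $\chi=\int_0^TP_t\Gamma\,dt$, and $\phi$ is bounded with compact support, then
\begin{equation}\label{duh2}
d\chi^\phi(v_s)=\la\phi,P_T\Gamma-\Gamma\ra(v_s)\,ds+\int D_z\chi^\phi(v_s)\,Y(ds,dz).
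\end{equation}
\end{lemma}

\begin{proof}
First consider the monomials $M_t(\mathbf x)=\prod_{i\le n}v_t(x_i)$. It\^o's formula for $s\mapsto\prod_iG_{t-s}v_s(x_i)$ gives
\begin{equation}\label{volterra}
M_t=G_tM_0+\int_0^tG_{t-s}\mathcal QM_s\,ds+\int_0^tG_{t-s}\,d\mathcal S_s .
\end{equation}
Here $G_t$ acts in all variables, and
\[
\mathcal QM(\mathbf x)=\sum_{i<j}\delta(x_i-x_j)\big[M(\mathbf x\text{ without }x_j)-M(\mathbf x)\big],\qquad
d\mathcal S_s=\sum_i\prod_{j\ne i}v_s(x_j)\,Y(ds,dx_i).
\]
On functions of at most $n$ variables, $G_t\mathcal Q$ has norm at most $C_nt^{-1/2}$ in the supremum norm. Thus \eqref{volterra} has only one solution that is locally in time bounded in $L^2(\Pm)$.

The semigroup $\mathcal K_t$ of the finite coalescing system satisfies $\mathcal K_t=G_t+\int_0^tG_{t-s}\mathcal Q\mathcal K_s\,ds$. By the stochastic Fubini theorem, $\mathcal K_tM_0+\int_0^t\mathcal K_{t-s}\,d\mathcal S_s$ also solves \eqref{volterra}, so it equals $M_t$. For a monomial $\Gamma$, exchangeability shows that the piles and the finite system define the same $P_t\Gamma$, and $|DP_t\Gamma|$ has a density bounded by $\sum_iG_t(x_i-z)$. Since $P_r\Gamma$ is an average of monomials, we conclude that
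\[
P_r\Gamma(v_t)=P_{r+t}\Gamma(v_0)+\int_0^t\!\!\int \frac{DP_{r+t-s}\Gamma(v_s;dz)}{dz}\,Y(ds,dz),\qquad r\ge0.
\]
Taking $r=0$ and expectations gives \eqref{duh1}. Substituting this formula for each of the terms in \eqref{duh2}, and integrating in $r$ and in time, gives \eqref{duh2}.

By Lemma~\ref{lem:dual}(a), $\int_0^T\bE N_t\,dt<\infty$. Also, $|D_z\chi^\phi|\le2\sup|\gamma|\int_0^T\bE\sum_j|\phi(z-X_t^j)|\,dt$, and the right side is bounded and integrable in $z$. By dominated convergence, both identities are stable under bounded pointwise limits of $\gamma$. The monotone class theorem finishes the proof.
\end{proof}

Taking $\eps=0$, we see that $P_t\Gamma(v)=\E_v\Gamma(w_t)$.

\subsection{Existence, uniqueness and comparison}

\begin{prop}\label{prop:wp}
Let $f$ be Borel, with $|f|\le1$ and $f(1)\le0\le f(0)$, and let $v_0:\R\to[0,1]$ be Borel. Then \eqref{eq:v} has a solution. Its law is unique, and is stochastically increasing in $v_0$.
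\end{prop}

\begin{proof}
\emph{Uniqueness.} Let $v$ and $v'$ be solutions with the same initial law. Take $K=8(1+\eps)$, and $t_1$ from Lemma~\ref{lem:dual}(c). For a finite list $\mathbf y=(y_1,\dots,y_n)$, put
\[
\mathcal V_t(\mathbf y)=\bE_{\mathbf y}\exp\Big(K\int_0^tN_s\,ds\Big)\ge1 .
\]
Let $\mathcal L(\mathbf y)$ consist of the local functions $\gamma(v(y_0),v(y_1),\dots,v(y_n))$, where $y_0$ is arbitrary, $|\gamma|\le1$, and $\gamma$ is affine in the last $n$ variables. Let $A\le2$ be the least constant such that
\[
|\E\Gamma(v_t)-\E\Gamma(v_t')|\le A\,\mathcal V_t(\mathbf y)\quad\text{for all $t\le t_1$, all $\mathbf y$ and all }\Gamma\in\mathcal L(\mathbf y).
\]
Apply \eqref{duh1}, with single particles at $\mathbf y$ and one pile at $y_0$. Each functional $\frac12f(v(X^j_s))\partial_jp_s(v(X_s))$ belongs to $\mathcal L((X^i_s)_{i\ne j})$. As $\mathcal V$ increases when particles are added, the Markov property of the particles gives
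\[
|\E\Gamma(v_t)-\E\Gamma(v_t')|\le2\eps A\,\bE\int_0^tN_s\,e^{K\int_s^tN_r\,dr}ds\le\frac{2\eps A}K\,\bE\,e^{K\int_0^tN_r\,dr}\le\frac A2\,\mathcal V_t(\mathbf y).
\]
Hence $A=0$. So $v_t$ and $v'_t$ have the same law for $t\le t_1$, and by iteration for all $t$. Uniqueness in law and the strong Markov property follow as usual \cite[Theorem 4.4.2]{EK}.

\emph{Existence and comparison.} For Lipschitz $f$ and continuous $v_0$, these follow from uniqueness and the standard approximation of the noise coefficient \cite[Corollary 2.4 and Theorem 2.6]{Sh94}. Let $v^n$ be solutions with data $(f_n,v_0^n)$, where $|f_n|\le1$, $f_n\to f$ pointwise, and $v_0^n\to v_0$ almost everywhere. We claim that $v^n$ converges in law to a solution with data $(f,v_0)$. This is enough. Indeed, stochastic order is preserved by weak limits, $v_0$ can be approximated by $G_{1/n}v_0$, and Borel functions are generated from Lipschitz functions by iterated bounded pointwise limits.

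Since the coefficients are bounded, the sequence $v^n$ is tight. Passing to a subsequence, we may assume that $v^n\to v$ locally uniformly on $(0,\infty)\times\R$, almost surely. For a bounded Borel $g$ and one pile, let $g^*_s=\max_J|g(\sum_{j\in J}\pi^j_s)|$, where $J$ ranges over the finitely many sets of blocks. By \eqref{duh1},
\[
\E|g(v^n_t(x))|\le q_t(g):=\bE g_t^*+\eps\int_0^t\bE[N_sg_s^*]\,ds .
\]
The seminorm
\[
q(g)=\int_0^Tq_t(g)\,dt+\E\int_0^T\!\!\int_{-T}^T|g(v_t(x))|\,dx\,dt
\]
tends to zero along any bounded sequence that tends to zero pointwise. Hence $q(f_n-f)\to0$. By the monotone class theorem, there are also continuous $g$ with $q(f-g)$ arbitrarily small, and for these $g(v^n)\to g(v)$. Therefore $f_n(v^n)\to f(v)$ in $L^1(\Omega\times[0,T]\times[-T,T])$ for every $T$. We may now pass to the limit in the martingale problem. Thus $v$ is a solution, and the claim follows from uniqueness.
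\end{proof}

\subsection{Compactness of the interface}

From now on $f(0)=f(1)=0$. Put $t_0=c_0(1+\eps)^{-2}$, where $c_0\le1/4$ is a small universal constant.

\begin{lemma}\label{lem:support}
There is a universal $C$ such that, for $0<t\le t_0$, $0<\theta\le t^{-1/2}$ and $y\in\R$,
\begin{equation}\label{support}
\Pm(R_t>y)\le\frac Ct\int e^{\theta(z-y)}v_0(z)\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Write $M_s(\theta)=\int e^{\theta z}v_s(z)\,dz$ and $q_s(x)=\Pm(v_s(x)>0)$. Let $\varrho_s$ be the intensity at time $s$ of a pile at the origin. Since $|f(u)|\le\1_{\{u>0\}}$, formula \eqref{duh1} gives
\[
q_s\le\varrho_s*v_0+\eps\int_0^s\varrho_{s-r}*q_r\,dr .
\]
By Lemma~\ref{lem:dual}(a), $\int e^{\theta|z|}\varrho_s(z)\,dz\le Cs^{-1/2}$ for $s\le t$. We iterate the inequality. For small $c_0$ the remainder tends to zero, because $q\le1$, and the series converges geometrically. Thus
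\begin{equation}\label{cozero}
\int e^{\theta x}q_s(x)\,dx\le Cs^{-1/2}M_0(\theta),\qquad s\le t.
\end{equation}

Next, let $\Lambda>0$. We apply \eqref{duh1} to $1-\prod_i(1-v(x_i))$, and average over Poisson points $x_i$ of intensity $\Lambda^2e^{2\theta z}\1_{\{z\le n\}}$. By \eqref{density}, the particles started from these points have, at time $s\le t$, intensity at most
\[
\min\big(e^2\Lambda^2e^{2\theta z},\,C/s\big)\le C\Lambda e^{\theta z}s^{-1/2}.
\]
Using \eqref{cozero} and letting $n\to\infty$, we obtain
\[
\E\big[1-e^{-\Lambda^2M_t(2\theta)}\big]\le C\Lambda\Big(t^{-1/2}+\eps\int_0^t\frac{ds}{\sqrt{s(t-s)}}\Big)M_0(\theta).
\]
Therefore, with a universal $C_1$,
\begin{equation}\label{doubling}
\E\big[1\wedge\Lambda^2M_t(2\theta)\big]\le C_1\Lambda t^{-1/2}M_0(\theta).
\end{equation}

Now let $s_k=(1-4^{-k})t$, and set
\[
m_k=\frac{4C_1^2}{s_{k+1}-s_k}\int e^{2^k\theta(z-y)}v_{s_k}(z)\,dz .
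\]
We have $2^k\theta\le(s_{k+1}-s_k)^{-1/2}$, so \eqref{doubling} applies on $[s_k,s_{k+1}]$. With $\Lambda=4C_1(s_{k+1}-s_k)^{-1/2}e^{-2^k\theta y}$, it gives $\E[1\wedge m_{k+1}|\cF_{s_k}]\le m_k$. Hence $1\wedge m_k$ is a supermartingale. On the event $R_t>y$, continuity of $v$ forces $m_k\to\infty$. So $\Pm(R_t>y)\le m_0$, which is \eqref{support}.
\end{proof}

\begin{lemma}\label{lem:chain}
Assume \eqref{hyp:u}. Then $L(v_t)$ and $R_t$ are almost surely locally bounded. There is a universal $C$ such that, for every finite stopping time $S$ and all $r\ge0$,
\begin{equation}\label{chain}
\Pm\Big(\sup_{t\le t_0}R_{S+t}-R_S>r\,\Big|\,\cF_S\Big)\le Ce^{-r/7}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{support} and its analogue for $\iota v$, both edges are finite at each fixed time. Taking $\theta=t^{-1/2}$ there, we get
\[
\Pm(R_{s+t}-R_s>r)\le Ct^{-1/2}e^{-r/\sqrt t},\qquad t\le t_0.
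\]
Let $r\ge2$ and $x_k=2^{k/4}t_0^{-1/2}\ge2$. Consider the event that, for some $k\ge0$, $R$ increases by more than $2^{-k/4}r$ over one of the $2^k$ dyadic subintervals of $[0,t_0]$ of level $k$. Its probability is at most
\[
C\sum_kx_k^6e^{-rx_k}\le Ce^{-r}\sum_kx_k^6e^{-x_k}\le Ce^{-r}.
\]
Outside this event, $R_t-R_0\le7r$ for all dyadic $t\le t_0$. The same then holds for all $t\le t_0$, since $R_t$ is lower semicontinuous on $t>0$. Iterating in time and applying $\iota$, we see that $R$ is locally bounded above and $L$ below. As $L\le R$, both are locally bounded. Finally, the estimate applied to $v_{S+\cdot}$ is \eqref{chain}.
\end{proof}

\subsection{Existence of the speed}

The next lemma, applied to $v$ and to $\iota v$, completes the proof of Theorem~\ref{thm:1}. The variance argument in its proof goes back to Kesten and Hammersley \cite{Ham}.

\begin{lemma}\label{lem:speed}
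Assume \eqref{hyp:u}. There is a constant $\sV$, independent of $v_0$, such that $R_t/t\to\sV$ almost surely. Moreover, $|\sV|\le C(1+\eps)^2$ with a universal $C$.
\end{lemma}

\begin{proof}
Let $R^*_t$ be the right edge for the initial condition $\1_{(-\infty,0]}$. By Proposition~\ref{prop:wp}, given $\cF_S$, the increment $R_{S+t}-R_S$ is stochastically at most $R^*_t$. Put $T_k=2^kt_0$, $Z_k=R^*_{T_k}/T_k$, $\theta=t_0/20$ and $\alpha_k=\E e^{2\theta Z_k}$. Then $\alpha_0\le C$ by \eqref{chain}, and
\[
\alpha_{k+1}\le(\E e^{\theta Z_k})^2=\alpha_k-\operatorname{Var}(e^{\theta Z_k}).
\]
Since $R\ge L$, the analogue of \eqref{chain} for $L$ gives $\E Z_k\ge-C/t_0$. By Jensen's inequality, $\alpha_k$ decreases to a limit $e^{2\theta\sV}$ with $|\sV|\le C/t_0$. The variances are summable and $\E e^{\theta Z_k}\to e^{\theta\sV}$, so $\sum_k\Pm(|Z_k-\sV|>\delta)<\infty$ for all $\delta>0$. Every $v_0$ lies between two step functions. By comparison, $R_{T_k}/T_k\to\sV$ almost surely for every $v_0$.

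Let $\sV'>\sV$. By Jensen's inequality there is $m=T_j$ with $\E R^*_m<\sV'm$. Then $\E e^{\theta'(R^*_m-\sV'm)}\le1$ for some small $\theta'>0$. Together with \eqref{chain}, this gives, for each finite stopping time $S$,
\[
\Pm\Big(\sup_{t\le T_{k+1}}(R_{S+t}-R_S-\sV't)>k^2\Big)\le C'2^ke^{-\theta'k^2},
\]
where $C'$ does not depend on $S$ or $k$. Taking $S=0$, we get $\limsup R_t/t\le\sV$.

For the lower bound, let $\sV'=\sV+\delta/4$. Let $S_k$ be the first $s\in[T_k,T_{k+1}]$ with $R_s\le(\sV-\delta)s$, or $T_{k+1}$ if there is none. The infimum is attained, by lower semicontinuity. By the Borel-Cantelli lemma, for all large $k$ the existence of such an $s$ implies
\[
R_{T_{k+1}}\le(\sV-\delta)S_k+\sV'(T_{k+1}-S_k)+k^2\le(\sV-\delta/4)T_{k+1}+k^2 .
\]
This can happen only finitely often. Hence $\liminf R_t/t\ge\sV-\delta$.
\end{proof}

\section{Local observables of the voter model}\label{sec:voter}

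We show here that, for large $t$, $P_t\Gamma$ is a combination of $P_th$ and $\partial_x^2G_tv$, up to an error that is integrable in time.

\subsection{Mixtures and weights}

A \emph{mixture} is a functional \eqref{mixture} in which $\nu\ge0$, $|p|\le1$ and $p(0,\dots,0)=p(1,\dots,1)=0$. We write $\|\Phi\|_\ell\le A$ if $\Phi$ has such a representation with
\[
\int\sum_ie^{|y_i|/\ell}\,d\nu\le A .
\]
In \eqref{Dz} we then use this representation. For example, the functional
\[
G_t''v(0)=\int G_t''(y)(v(y)-v(0))\,dy
\]
satisfies $\|G_t''v(0)\|_{\sqrt t}\le C/t$. A \emph{$\kappa$-weight} is a function $\psi>0$ such that $\log\psi$ is $\kappa$-Lipschitz.

Let $\sd(a,b)=a(1-b)+b(1-a)$. This is the probability that independent Bernoulli variables with means $a$ and $b$ differ. It satisfies the triangle inequality, and $\sd(a,b)\ge|a-b|$. We measure the amount of interface near the origin by
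\[
\cI(v)=\1_{\{0<v(0)<1\}}+\int_{-1}^1\sd(v(0),v(y))\,dy .
\]
Note that $|f|\le\cI$ and $h\le\cI$.

\begin{lemma}\label{lem:mix}
Let $\|\Phi\|_\ell\le A$ with $\ell\ge1$. Let $\psi$ be a $\kappa$-weight with $2\kappa\ell\le1$, and let $|\phi|\le\psi$. Then
\begin{gather}
|\Phi_x(v)|\le Ae^{-\operatorname{dist}(x,[L(v),R(v)])/\ell},\qquad
\la\psi,|\Phi|\ra\le A\la\psi,v\ra,\qquad
\la\psi,|\Phi|\ra\le C\ell A\la\psi,\cI\ra,\label{mix1}\\
|D_z\Phi^\phi|\le2A\psi(z),\qquad|D_z\Phi^\psi-\psi(z)D_z\Phi^1|\le C\kappa\ell A\,\psi(z).\label{mix2}
\end{gather}
\end{lemma}

\begin{proof}
The value $p(a_1,\dots,a_n)$ is the mean of $p(\xi)$ for independent Bernoulli variables $\xi_i$ with means $a_i$, and $p(\xi)=0$ if all $\xi_i$ agree. This gives the first bound. It also shows that $|p|\le\sum_ia_i$, which gives the second, and that $|p|\le\sum_i\sd(a_0,a_i)$ for any $a_0\in[0,1]$.

For $|x-x'|\le1$ we have $\sd(v(x),v(x'))\le\cI_x+\cI_{x'}$, by averaging the triangle inequality over an intermediate point. Chaining this, we get
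\begin{equation}\label{dchain}
\la\psi,\sd(v,v(\cdot+y))\ra\le C(1+|y|)e^{\kappa|y|}\la\psi,\cI\ra,
\end{equation}
and the third bound follows. The bounds \eqref{mix2} follow from \eqref{Dz}, from $|\partial_ip|\le2$, and from $|\psi(z-y)-\psi(z)|\le\kappa|y|e^{\kappa|y|}\psi(z)$.
\end{proof}

\subsection{Three particles and two particles}

The first lemma reflects the exponent $3/2$ for three non-colliding Brownian motions, which also governs the interface estimates of \cite{Tri,MT}.

\begin{lemma}\label{lem:three}
Start piles at no more than $\rho$ points of $[-\rho,\rho]$. Let
\[
\tau=\inf\{t\ge1:N_t\le2\},\qquad\Delta=\sqrt\tau+\sum_j|X^j_\tau| .
\]
Then $\bE\Delta^q\le C(\rho,q)$ for $q<3$. Also, $\bE(\sum_je^{|X^j_t|/\sqrt t})^p\le C(\rho,p)$ for all $t\ge1$ and $p\ge1$.
\end{lemma}

\begin{proof}
Let $X^*=\max_j|X^j_1|$. By Lemma~\ref{lem:dual}, $N_1$ and $e^{X^*}$ have moments of all orders. After time $1$ the living particles are among $N_1$ independent Brownian motions. This gives the second claim.

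Let $2<q<3$. Consider three independent Brownian motions. Let $\Lambda$ be the sum of their three pairwise local times, and $\tau'$ the first time that one of their clocks rings. Then $\Lambda_{\tau'}$ is exponential with mean one. Order the three positions and project them onto the plane orthogonal to $(1,1,1)$. The result is a reflected Brownian motion $Z$ in a wedge, which we identify with $\{|\arg z|\le\pi/6\}$. Its reflection term has variation at most $C\,d\Lambda$.

The function $\operatorname{Re}z^q$ is harmonic and $C^2$ in the closed wedge. It is comparable to $|z|^q$ there, because $q<3$. Let $S=\tau'\wedge n$ and $Z^*=\sup_{s\le S}|Z_s|$. Doob's inequality and It\^o's formula give
\[
\bE(Z^*)^q\le C\,\bE\operatorname{Re}Z_S^q\le C|Z_0|^q+C\,\bE\big[(Z^*)^{q-1}\Lambda_{\tau'}\big].
\]
By Young's inequality, $\bE(Z^*)^q\le C(1+|Z_0|)^q$. As $|Z|$ is the modulus of a planar Brownian motion, the Burkholder-Davis-Gundy inequality yields $\bE(\tau')^{q/2}\le C(1+|Z_0|)^q$.

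Now $\tau-1$ is at most the maximum of $\tau'$ over all triples of particles alive at time $1$. So, conditionally on the system up to time $1$, the mean of $\tau^{q/2}$ is at most $CN_1^3(1+X^*)^q$. The positions at time $\tau$ are handled by applying the Burkholder-Davis-Gundy inequality to each of the $N_1$ Brownian motions.
\end{proof}

Let $K_t$ be the semigroup of two Brownian motions, killed when their clock rings. Put $\varphi_v(y,z)=v(y)(1-v(z))$, so that $P_th(v)=K_t\varphi_v(0,0)$.

\begin{lemma}\label{lem:two}
For $t\ge2$ we have $\|P_th\|_{\sqrt t}\le Ct^{-1/2}$. If $1\le\Delta^2\le t/2$, $0\le\tau\le\Delta^2$ and $|y|+|z|\le\Delta$, then
\[
\frac{K_{t-\tau}\varphi_v(y,z)+K_{t-\tau}\varphi_v(-y,-z)}2=\Big(1+\frac{|y-z|}2\Big)P_th(v)+\frac{y^2-z^2}4\,G_t''v(0)+\Phi(v),
\]
where $\|\Phi\|_{\sqrt t}\le C\Delta^3t^{-3/2}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be any Borel function with $|\varphi(y,z)|\le e^{(|y|+|z|)/\sqrt t}$. In the coordinates $r=y-z$ and $m=(y+z)/2$, the generator of $K_s$ is $\partial_r^2+\frac14\partial_m^2-\delta(r)$. Write $K_s\varphi=F^e+F^o$, where $F^e(s,r,m)$ is even and $F^o(s,r,m)$ is odd in $r$.

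The odd part is not affected by the killing, and solves the free heat equation. The even part solves it on $r>0$, with the boundary condition $F^e=2\partial_rF^e$ at $r=0$. So, on $r\ge0$, it is the free solution whose initial condition is the even part $\varphi^e$, extended to negative arguments by
\[
\widetilde\varphi(-r,m)=\varphi^e(r,m)-\int_0^re^{-(r-r')/2}\varphi^e(r',m)\,dr',\qquad r>0.
\]
Indeed, this choice makes $\widetilde\varphi-2\partial_r\widetilde\varphi$ odd. The extension obeys the same bound as $\varphi$, up to a factor $3$. Therefore, for $t/2\le s\le t$, $0\le r\le\sqrt t$ and $|m|\le\sqrt t$,
\[
|\partial_s^i\partial_r^j\partial_m^kF^e|+|\partial_s^i\partial_r^j\partial_m^kF^o|\le C_{ijk}\,t^{-i-(j+k)/2}.
\]
The boundary condition improves this for $F^e$. It gives $|F^e(t,0,0)|\le Ct^{-1/2}$. Differentiating it in $s$ and $m$, and using the equation, we also get
\[
|\partial_sF^e|+|\partial_m^2F^e|+|\partial_r^2F^e|\le C(1+r)t^{-3/2}.
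\]
By symmetry we may assume that $r\ge0$. Taylor's formula, with $F^o(s,0,m)=0$, now gives
\begin{align*}
\tfrac12\big[F^e(t-\tau,r,m)+F^e(t-\tau,r,-m)\big]&=(1+r/2)F^e(t,0,0)+O(\Delta^3t^{-3/2}),\\
\tfrac12\big[F^o(t-\tau,r,m)-F^o(t-\tau,r,-m)\big]&=rm\,\partial_r\partial_mF^o(t,0,0)+O(\Delta^3t^{-3/2}).
\end{align*}
The left sides add up to $\frac12[K_{t-\tau}\varphi(y,z)+K_{t-\tau}\varphi(-y,-z)]$.

The total error is the integral of $\varphi$ against a signed measure on $\R^2$. As $\varphi$ was arbitrary, the total variation of this measure, weighted by $e^{(|y|+|z|)/\sqrt t}$, is $O(\Delta^3t^{-3/2})$. Taking $\varphi=\varphi_v$, we obtain a mixture with the stated norm. The bound on $P_th$ follows in the same way. Finally, for $\varphi=\varphi_v$ we have $F^o=\frac12(G_sv(y)-G_sv(z))$, so $\partial_r\partial_mF^o(t,0,0)=\frac12G_t''v(0)$, while $rm=(y^2-z^2)/2$.
\end{proof}

\subsection{The long time expansion}

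A functional $\Gamma$ is an \emph{observable of size $\rho$} if it has the following two properties. First, $\Gamma(v(-\cdot))=\Gamma(v)$. Second, $\Gamma$ is an integral, against a measure of mass at most $\rho$, of local functions $\gamma(v(y_1),\dots,v(y_k))$ with
\[
k\le\rho,\qquad|y_i|\le\rho,\qquad|\gamma|\le1,\qquad\gamma(0,\dots,0)=\gamma(1,\dots,1)=0.
\]
Examples are $f$, $h$ and $\cI$. We extend $P_t$ to observables by linearity.

\begin{prop}\label{prop:exp}
For every observable $\Gamma$ of size $\rho$ there are numbers $c(\Gamma)$ and $a(\Gamma)$, bounded by $C(\rho)$, such that
\[
\cE_t[\Gamma]:=P_t\Gamma-c(\Gamma)P_th-a(\Gamma)\,G_{t+1}''v(0)
\]
satisfies
\begin{equation}\label{exp}
\|\cE_t[\Gamma]\|_{\sqrt{1+t}}\le C(\rho)\min(t^{-1/2},t^{-5/4}),\qquad t>0 .
\end{equation}
\end{prop}

\begin{proof}
It suffices to treat the average of one local function and its mirror image. For $t\le2$, the bound holds for each term separately, by Lemmas~\ref{lem:dual}(a) and~\ref{lem:three}.

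Let $t\ge2$, and take $\tau$ and $\Delta$ from Lemma~\ref{lem:three}. We split $\bE\,p_t(v(X_t))$ according to whether $\Delta^2>t/2$. The first part is a mixture of norm at most
\[
\bE\Big[\sum_je^{|X^j_t|/\sqrt t};\ \Delta^2>t/2\Big]\le C\,\bP(\Delta^2>t/2)^{10/11}\le Ct^{-5/4}.
\]
Here we used H\"older's inequality and Lemma~\ref{lem:three} with $q=11/4$.

For the second part, note that $p_t=0$ once a single block is left. If $N_\tau=2$, let $(y,z)=X_\tau$, $\gamma_1=p_\tau(1,0)$ and $\gamma_2=p_\tau(0,1)$. If $N_\tau=1$, set all four to zero. By the strong Markov property, the second part equals
\[
\bE\big[\gamma_1K_{t-\tau}\varphi_v(y,z)+\gamma_2K_{t-\tau}\varphi_v(z,y);\ \Delta^2\le t/2\big].
\]
The mirror image gives the same expression with $(-y,-z)$ in place of $(y,z)$. We apply Lemma~\ref{lem:two}, and set
\[
c(\Gamma)=\bE\Big[(\gamma_1+\gamma_2)\Big(1+\frac{|y-z|}2\Big)\Big],\qquad a(\Gamma)=\bE\Big[(\gamma_1-\gamma_2)\frac{y^2-z^2}4\Big].
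\]
The resulting error has norm at most
\[
Ct^{-3/2}\,\bE[\Delta^3;\Delta^2\le t/2]+C\,\bE\big[\Delta t^{-1/2}+\Delta^2t^{-1};\Delta^2>t/2\big]\le Ct^{-5/4}\,\bE\Delta^{5/2}.
\]
Replacing $G_t''$ by $G_{t+1}''$ adds an error of norm $O(t^{-2})$.
\end{proof}

\begin{lemma}\label{lem:const}
(a) For every observable, $\E_{w,st}\la1,|\Gamma|\ra<\infty$ and $c(\Gamma)=\E_{w,st}\la1,\Gamma\ra$. In particular, $c(f)=c_f$ and $c_h=1$. Also, $a(f)=a_f$.

(b) For continuous $v$ the integral \eqref{def:Theta} converges. If $|f|\le1$, then $a_f$, $b_f$, $c_f$ and $\Theta_f$ are bounded by a universal constant. Moreover, $c_{f^*}=c_f$, $b_{f^*}=-b_f$ and $b_{-f}=b_f$.

(c) For $\delta>0$ and $|f|\le1$, there is an observable $\Gamma'$, whose size depends only on $\delta$, such that for all continuous $v$
\[
\big|\Gamma'(v)-(f-2c_fh)(v(0))\,\Theta_f(v)\big|\le\delta\,\cI(v).
\]
\end{lemma}

\begin{proof}
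(a) Let $v$ have finite edges. Let $r_t$ be the difference of two Brownian motions started together, and let $\Lambda_t=\int_0^t\delta(r_s)\,ds$. Then
\[
\la1,P_th\ra=\tfrac12\bE\big[e^{-\Lambda_t}\la1,\sd(v,v(\cdot+r_t))\ra\big]=\tfrac12\bE\big[e^{-\Lambda_t}(|r_t|+O(1))\big]\to1,
\]
because $e^{-\Lambda_t}(2+|r_t|)$ is a martingale. (This limit is also in \cite[Lemma 2.1]{Tri}.) Since $\int G''_{t+1}v\,dx=0$, the bounds \eqref{exp} and \eqref{mix1} give
\[
\la1,P_t\Gamma\ra\to c(\Gamma),\qquad|\la1,P_t\Gamma\ra|\le C\la1,\cI\ra\quad\text{for }t\ge2 .
\]
Take $\Gamma=\cI$. Convergence to the stationary law and Fatou's lemma show that $\E_{w,st}\la1,\cI\ra<\infty$. For any observable, $|\Gamma|$ is bounded by an integral of local functions that vanish on constants $0$ and $1$ and have range $\rho$. Such a function is at most $\sum_i\cI_{y_i}+\sum_i\sd(v(0),v(y_i))$, so \eqref{dchain} gives $\la1,|\Gamma|\ra\le C\la1,\cI\ra$. By stationarity and dominated convergence,
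\[
\E_{w,st}\la1,\Gamma\ra=\E_{w,st}\la1,P_t\Gamma\ra\to c(\Gamma).
\]
Now let $v=\1_{(-\infty,0]}$. Then $\int x(P_th)_x\,dx=0$ by the symmetry $\iota$, and $\int xG''_{t+1}v(x)\,dx=1$. By the first bound in \eqref{mix1}, $\int|x|\,|\cE_t[f]_x|\,dx\le Ct^{-1/4}$. Hence the limit \eqref{def:a} exists and equals $a(f)$.

(b) Let $p_t$ correspond to $f-c_fh$ and one pile at the origin. By \eqref{Dz}, the integrand in \eqref{def:Theta} is
\begin{equation}\label{theta}
\vartheta_t(v)=\bE\sum_j\partial_jp_t\big((v(X^i_t-X^j_t))_i\big).
\end{equation}
The linear term in $\cE_t[f]$ does not contribute to $D_z\cE_t[f]^1$, as $\int G''_{t+1}=0$. Thus
\begin{equation}\label{theta2}
\vartheta_t(v(z+\cdot))=D_z\cE_t[f]^1(v)\quad\text{for almost every }z .
\end{equation}
The left side is continuous in $z$. So $|\vartheta_t|\le C\min(t^{-1/2},t^{-5/4})$ by \eqref{exp} and \eqref{mix2}, and the stated bounds follow.

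Equation \eqref{eq:w} is invariant under $\iota$. Hence so is its stationary law, up to translations. This gives $c_{f^*}=c_f$, $a_{f^*}=-a_f$ and $\Theta_{f^*}(v)=-\Theta_f(\iota v)$, so that $b_{f^*}=-b_f$. Finally, $b_f$ is quadratic in $f$.

(c) Restrict the time integral in \eqref{def:Theta} to $t\le T_0$, and the expectation \eqref{theta} to the event $\{N_t\le n,\ \max_j|X^j_t|\le n\}$. Since $\int_0^{T_0}\bE N_t\,dt<\infty$, the error is uniformly small in $v$ and $f$ if we choose first $T_0$ and then $n$ large. The truncated functional is reflection invariant. Its product with $(f-2c_fh)(v(0))$ is the required observable.
\end{proof}

\section{The proof of Theorem~\ref{thm:2}: the upper bound on the speed}\label{sec:upper}

\begin{prop}\label{prop:upper}
There is a universal $C_0$ with the following property. For each $\delta\in(0,1)$ there is $\eps_0(\delta)>0$ such that, for $\eps\le\eps_0(\delta)$ and all $f$ satisfying \eqref{hyp:f} with $|f|\le1$,
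\[
\sV\le\eps c_f+\eps^2\big(b_f-2c_f|c_f|+C_0\delta\big).
\]
\end{prop}

In this section, $C$ and $O(\cdot)$ may depend on $\delta$, but on nothing else, and $\eps$ is small in terms of $\delta$. We write $x^\pm=\max(\pm x,0)$.

\subsection{The corrected solution}

Take $\Gamma'$ from Lemma~\ref{lem:const}(c), and set
\[
\Gamma=f+\eps\Gamma'+2\eps\delta\,\cI,\qquad H(v)=\frac{\sd(v(-1/\delta),v(1/\delta))}{2+2/\delta}.
\]
We define $c(\Gamma)$, $a(\Gamma)$ and $\cE_t[\Gamma]$ by linearity from the three terms of $\Gamma$. By Lemma~\ref{lem:two} with $\tau=0$ and $y=-z=1/\delta$, the estimate \eqref{exp} holds for $H$ with $c(H)=1$ and $a(H)=0$. Put
\begin{equation}\label{lambda}
\lambda=2\eps c(\Gamma)+4\eps^2(c_f^-)^2,\qquad D_*=1+2\eps a(\Gamma)-\frac{\lambda^+}{1+\delta}.
\end{equation}
If the first formula gives zero, we take $\lambda=\eps^3$ instead. In either case $\lambda=2\eps c_f+O(\eps^2)$.

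Let $\kappa=20(1+|c_f|)\eps$, and define $T$ by $2\kappa\sqrt{1+T}=1$. Thus $T$ is of order $\eps^{-2}$, and Lemma~\ref{lem:mix} applies to $\cE_t$ and $\kappa$-weights for all $t\le T$. With $\chi[\cdot]=\int_0^T\cE_t[\cdot]\,dt$, define
\[
\zeta(x)=\eps\chi[\Gamma]_x+\frac{\lambda^+}2\big(\chi[H]_{x-1}-\chi[H]_x\big),\qquad\tilde v=v+\zeta .
\]
Write $\nabla\phi=\phi(\cdot+1)-\phi$ and $\beta^\phi(z)=D_z\la\phi,\zeta\ra$. Since $\cE_t=P_t\cE_0$, formula \eqref{duh2} gives
\begin{gather}
d\la\phi,\zeta\ra=\la\phi,\alpha\ra\,ds+\int\beta^\phi(z)\,Y(ds,dz),\label{dzeta}\\
\la\phi,\alpha\ra=\eps\la\phi,\cE_T[\Gamma]-\cE_0[\Gamma]\ra+\frac{\lambda^+}2\la\nabla\phi,\cE_T[H]-\cE_0[H]\ra .\label{alpha}
\end{gather}

Let $\psi$ be a $\kappa$-weight, and let $|\phi|\le\psi$. The right side of \eqref{exp} has a bounded integral over $[0,T]$. After multiplication by $\sqrt{1+t}$, its integral is $O(T^{1/4})=O(\eps^{-1/2})$. Hence Lemma~\ref{lem:mix} gives
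\begin{gather}
|\zeta(x)|\le C\eps e^{-2\kappa\operatorname{dist}(x,[L,R])},\qquad
\la\psi,|\zeta|\ra\le C\eps\la\psi,v\ra,\qquad
\la\psi,|\zeta|\ra\le C\eps^{1/2}\la\psi,\cI\ra,\label{zeta}\\
|\beta^\phi|\le C\eps\psi,\qquad
\big|\beta^\psi(z)-\eps\psi(z)\Theta_f(v(z+\cdot))\big|\le C\eps^{3/2}\psi(z).\label{beta}
\end{gather}
For the last bound we used \eqref{theta2}, the estimate $\kappa T^{1/4}+T^{-1/4}\le C\eps^{1/2}$, and $|\nabla\psi|\le C\eps\psi$. It holds for $z$ outside a null set that does not depend on $\psi$. Both $\zeta$ and $\alpha$ decay exponentially away from the interface, so \eqref{dzeta} extends to the indicator $\phi$ of a half-line.

\subsection{A Lyapunov function}

Fix $0<\theta<\min(|\lambda|,\eps^2)$, and let
\[
A(x)=-\int_x^\infty\tilde v(y)\,dy,\qquad U(b)=\frac{1-e^{-\lambda b}}\lambda .
\]
If $\lambda<0$, we take $\theta_1=|\lambda|+\theta^2$ and $\theta_2=\theta-|\lambda|$, and define
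\begin{gather*}
\cZ=\iint_{x<x'}e^{\theta_1x+\theta_2x'}\,U\big(A(x')-A(x)\big)\,dx\,dx',\\
e_1(x)=e^{\theta_1x+\lambda A(x)},\quad e_2(x)=e^{\theta_2x-\lambda A(x)},\quad
\psi_1(y)=\int_{-\infty}^ye_1,\quad\psi_2(y)=\int_y^\infty e_2 .
\end{gather*}
If $\lambda>0$, we take $\theta_1=\theta$ and $\theta_2=0$, and define
\[
\cZ=\int e^{\theta_1x}\,U(-A(x))\,dx .
\]
This is the previous formula with $x'$ fixed at $+\infty$. In this case $e_1$ and $\psi_1$ are as before, while $e_2=0$ and $\psi_2=1$. An integral against $e_1(x)e_2(x')\,dx\,dx'$ is then to be read as an integral against $e_1(x)\,dx$, with $x'=\infty$.

By \eqref{zeta}, $A(x)-\min(x,0)$ is bounded in terms of $\eps$, $L$ and $R$, and $A$ decays like $e^{-2\kappa x}$ at $+\infty$. So all these integrals converge. Set
\[
\psi=\psi_1\psi_2,\qquad J_1=e_1\psi_2,\qquad J_2=\psi_1e_2,\qquad\bar\theta=\theta_1+\theta_2>0 .
\]
Since $|\tilde v|\le2$, the functions $e_1$, $\psi_1$, $\psi_2$, and $e_2$ when it is not zero, are $\kappa/2$-weights. Thus $\psi$ and $J_1$ are $\kappa$-weights, and
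\begin{equation}\label{psi}
J_1+J_2\le\kappa\psi,\qquad|\psi''|\le\kappa^2\psi .
\end{equation}
Integration by parts in $x$, respectively in $x'$, gives
\begin{equation}\label{ibp}
\theta_1\cZ=\la J_1,\tilde v\ra,\qquad\theta_2\cZ=-\la J_2,\tilde v\ra .
\end{equation}

\begin{lemma}\label{lem:pos}
There is $c>0$, independent of $v$ and $y$, such that $\cZ\ge c\,e^{\bar\theta y}\int_y^{y+1}v$.
\end{lemma}

\begin{proof}
By \eqref{ibp} and \eqref{zeta}, $\theta_1\cZ\ge\frac12\la J_1,v\ra$. If $\lambda<0$, then $\kappa J_1\ge e_1e_2=e^{\bar\theta x}$, and we are done.

If $\lambda>0$, let $m(x)=\int_x^\infty v$. The second bound in \eqref{zeta}, with the weight $\min(1,e^{\kappa(\cdot-x)})$, gives $-A(x)\le2m(x)+C$. Therefore
\[
\la J_1,v\ra\ge c\,e^{\theta y}\int_y^\infty v\,e^{-2\lambda m}\,dx=c\,e^{\theta y}\,\frac{1-e^{-2\lambda m(y)}}{2\lambda}\ge c'e^{\theta y}\min(1,m(y)).\qedhere
\]
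\end{proof}

\subsection{The drift of the Lyapunov function}

\begin{lemma}\label{lem:drift}
Let $\Omega=\frac{D_*}2\big[\theta_1(\theta_1+\lambda)+\theta_2(\theta_2-\lambda)\big]$. Then $e^{-\Omega s}\cZ(v_s)$ is a local supermartingale.
\end{lemma}

\begin{proof}
Throughout, $\cR$ denotes a term bounded in absolute value by $C\eps^{5/2}\la\psi,\cI\ra$. We write $f$, $h$ and $\Theta$ for $f(v(z))$, $h(v(z))$ and $\Theta_f(v(z+\cdot))$.

\emph{Step 1: It\^o's formula.} Let $I=[x,x']$, so that $A(x')-A(x)=\la\1_I,\tilde v\ra$. Note that
\[
\iint_{x<x'}e_1(x)e_2(x')\1_I(y)\,dx\,dx'=\psi(y).
\]
By \eqref{eq:v} and \eqref{dzeta}, we have $d\cZ=\mathcal A\,ds+dM$, where $M$ is a local martingale and
\begin{gather}
\mathcal A=\frac12\la\psi'',v\ra+\la\psi,\alpha\ra+\eps\la\psi+\beta^\psi,f\ra-\frac\lambda2\la Q,h\ra,\label{A1}\\
Q(z)=\iint_{x<x'}e_1(x)e_2(x')\big(\1_I(z)+\beta^{\1_I}(z)\big)^2dx\,dx' .\nonumber
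\end{gather}
To justify this, stop when $|L|+|R|$ exceeds $n$, and replace $\tilde v$ by $G_\eta v+\zeta$. Then $\la\1_I,G_\eta v+\zeta\ra$ is a semimartingale. Apply It\^o's formula and the stochastic Fubini theorem, integrate the heat term by parts twice, and let $\eta\to0$. All terms converge by dominated convergence, since $\psi''$ involves no derivative of $v$, and $f$ and $h$ vanish outside $[-n,n]$.

\emph{Step 2: the terms containing $\beta$.} For fixed $z$, let $\psi^z(y)=\psi_1(y\wedge z)\psi_2(y\vee z)$. This is a $\kappa$-weight with $\psi^z(z)=\psi(z)$. By linearity of $\beta^\phi$ in $\phi$, the cross term in $Q(z)$ equals $2\beta^{\psi^z}(z)$.

Next, $|\beta^{\1_I}|\le C\eps$ by \eqref{beta} with the weight $1$. Also, $\iint e_1e_2|\beta^{\1_I}(z)|=\beta^\phi(z)$ for the function $\phi=\iint e_1e_2\operatorname{sgn}(\beta^{\1_I}(z))\1_I$, which satisfies $|\phi|\le\psi$. So the square term in $Q(z)$ is $O(\eps^2)\psi(z)$. Using \eqref{beta} again, we find that $Q=\psi(1+2\eps\Theta+O(\eps^{3/2}))$. Since $\lambda=2\eps c_f+O(\eps^2)$, Lemma~\ref{lem:const}(c) gives
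\begin{align}
\eps\la\beta^\psi,f\ra-\frac\lambda2\la Q,h\ra&=-\frac\lambda2\la\psi,h\ra+\eps^2\la\psi,(f-2c_fh)\Theta\ra+\cR\nonumber\\
&\le-\frac\lambda2\la\psi,h\ra+\eps^2\la\psi,\Gamma'+\delta\cI\ra+\cR .\label{A2}
\end{align}

\emph{Step 3: the term containing $\alpha$.} By \eqref{exp} and \eqref{mix1}, the terms with $\cE_T$ in \eqref{alpha} are at most $C\eps T^{-3/4}\la\psi,\cI\ra$ in absolute value, so they are of type $\cR$. By \eqref{psi} and \eqref{dchain},
\[
\la\psi,G_1''v\ra=\la\psi'',G_1v\ra=\la\psi'',v\ra+O(\eps^2)\la\psi,\cI\ra,\qquad\nabla\psi=\psi'+O(\eps^2)\psi .
\]
Hence
\begin{equation}\label{A3}
\la\psi,\alpha\ra=-\eps\la\psi,\Gamma\ra+\eps c(\Gamma)\la\psi,h\ra+\eps a(\Gamma)\la\psi'',v\ra-\frac{\lambda^+}2\la\psi',H-h\ra+\cR .
\end{equation}
If $\lambda>0$, then $\psi'=e_1\ge0$. Since $\sd(a,b)\ge a-b$, we then have, again by \eqref{psi} and \eqref{dchain},
\begin{equation}\label{A4}
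\la\psi',H\ra\ge\frac1{2+2/\delta}\int_{-1/\delta}^{1/\delta}\la\psi'',v(\cdot-y)\ra\,dy=\frac{\la\psi'',v\ra}{1+\delta}+O(\eps^2)\la\psi,\cI\ra .
\end{equation}
We insert \eqref{A2}--\eqref{A4} into \eqref{A1}. The terms $f$ and $\Gamma'$ cancel, and we obtain
\begin{equation}\label{A5}
\mathcal A\le\frac{D_*}2\la\psi'',v\ra+\Big(\eps c(\Gamma)-\frac\lambda2\Big)\la\psi,h\ra+\frac{\lambda^+}2\la\psi',h\ra-\delta\eps^2\la\psi,\cI\ra+\cR .
\end{equation}

\emph{Step 4: the heat term.} Direct differentiation gives
\[
\psi''=(\theta_1+\lambda\tilde v)J_1+(\lambda\tilde v-\theta_2)J_2-2e_1e_2 .
\]
We use $v=\tilde v-\zeta$ and $\tilde vv=\tilde v-h-\zeta(1-v)$. By \eqref{psi} and \eqref{zeta}, the terms containing $\zeta$ are at most $C\eps^2\la\psi,|\zeta|\ra$ in absolute value, so they are of type $\cR$. By \eqref{ibp},
\[
\frac{D_*}2\la\psi'',v\ra=\Omega\cZ-\frac{D_*\lambda}2\la J_1+J_2,h\ra-D_*\la e_1e_2,v\ra+\cR .
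\]
Also, $\eps c(\Gamma)-\lambda/2\le-2\eps^2(c_f^-)^2$ by \eqref{lambda}. Thus \eqref{A5} becomes
\begin{gather}
\mathcal A\le\Omega\cZ+\mathcal B-\delta\eps^2\la\psi,\cI\ra+\cR,\label{A6}\\
\mathcal B=-\frac{D_*\lambda}2\la J_1+J_2,h\ra-D_*\la e_1e_2,v\ra+\frac{\lambda^+}2\la\psi',h\ra-2\eps^2(c_f^-)^2\la\psi,h\ra .\nonumber
\end{gather}

\emph{Step 5: the bound on $\mathcal B$.} If $\lambda>0$, then $J_1=\psi'$ and $J_2=e_2=0$. Since $D_*=1+O(\eps)$, we get $\mathcal B\le C\eps^3\la\psi,h\ra$.

Suppose that $\lambda<0$. As $\tilde v\ge-C\eps$, we have $e_1'\le ke_1$ and $-e_2'\le ke_2$, with
\[
k=|\lambda|+C\eps^2=2\eps c_f^-+O(\eps^2).
\]
Integrating, we get $e_1\le k\psi_1$ and $e_2\le k\psi_2$. Expanding $(k\psi_1-e_1)(k\psi_2-e_2)\ge0$ gives
\[
|\lambda|(J_1+J_2)\le k(J_1+J_2)\le k^2\psi+e_1e_2 .
\]
Since $h\le v$, it follows that
\[
\mathcal B\le\Big(\frac{D_*k^2}2-2\eps^2(c_f^-)^2\Big)\la\psi,h\ra\le C\eps^3\la\psi,h\ra .
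\]
In both cases, for small $\eps$, the term $-\delta\eps^2\la\psi,\cI\ra$ in \eqref{A6} absorbs $\mathcal B+\cR$. So $\mathcal A\le\Omega\cZ$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
By Lemmas~\ref{lem:pos} and~\ref{lem:drift}, $\E\cZ(v_s)\le e^{\Omega s}\cZ(v_0)$. Therefore
\[
\E\int_y^{y+1}v_s\le\min\big(1,C'e^{\Omega s-\bar\theta y}\big),
\]
where $C'$ denotes constants independent of $s$ and $y$. Multiplying by $e^{\bar\theta y/2}$ and summing over $y\in\mathbb Z$, we get $\E\int e^{\bar\theta z/2}v_s(z)\,dz\le C'e^{\Omega s/2}$. Lemma~\ref{lem:support} now gives
\[
\Pm(R_{s+t_0}>y)\le C'e^{(\Omega s-\bar\theta y)/2}.
\]
Hence $\sV\le\Omega/\bar\theta$. Explicitly,
\[
\frac\Omega{\bar\theta}=\frac{D_*}2(\theta+\lambda)\ \text{ if }\lambda>0,\qquad
\frac\Omega{\bar\theta}=\frac{D_*}2\,\frac{(\theta^2-\lambda)\theta+\theta+\lambda}{1+\theta}\ \text{ if }\lambda<0 .
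\]
Letting $\theta\to0$, we obtain $\sV\le D_*\lambda/2$ in both cases. By \eqref{lambda},
\[
\frac{D_*\lambda}2=\eps c_f+\eps^2\Big[c(\Gamma')+2\delta c(\cI)+2a_fc_f+2(c_f^-)^2-\frac{2(c_f^+)^2}{1+\delta}\Big]+O(\eps^3).
\]
By Lemma~\ref{lem:const} and \eqref{def:b}, $|c(\Gamma')+2a_fc_f-b_f|\le\delta c(\cI)$. Since $(c_f^+)^2-(c_f^-)^2=c_f|c_f|$, the proposition follows.
\end{proof}

\section{The proof of Theorem~\ref{thm:2}: the lower bound on the speed}\label{sec:lower}

The process $\iota v$ solves \eqref{eq:v} with the nonlinearity $-f^*$, and its right edge has speed $-\sV_-$. By Lemma~\ref{lem:const}(b), $c_{-f^*}=-c_f$ and $b_{-f^*}=-b_f$. We apply Proposition~\ref{prop:upper}, which holds for either sign of $c_f$, to both $v$ and $\iota v$. For $\eps\le\eps_0(\delta)$ this gives
\[
\eps c_f+\eps^2\big(b_f-2c_f|c_f|-C_0\delta\big)\le\sV_-\le\sV\le\eps c_f+\eps^2\big(b_f-2c_f|c_f|+C_0\delta\big).
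\]
Recall that $V(\sigma)=\sigma^2\sV$ and $\eps=\|f\|_\infty\sigma^{-4}$, and that $c_f$ is linear and $b_f$ quadratic in $f$. As $\delta$ is arbitrary, we obtain \eqref{main2} for both edges.

Taking $\delta=1/2$, and using the universal bounds on $b_f$ and $c_f$, we get $|\sV-\eps c_f|\le C\eps^2$ for $\eps\le\eps_0(1/2)$. For larger $\eps$ the same bound follows from Lemma~\ref{lem:speed}. The argument for $\sV_-$ is identical. This proves \eqref{main1}.

Finally, if $f^*=\pm f$, then $b_f=b_{f^*}=-b_f$, so that $b_f=0$. The proof of Theorem~\ref{thm:2} is complete.\qed

\end{document}
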